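\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Hankel determinants for a singular complex weight:\\ the Painlev\'e I tau function and two elliptic phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
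\maketitle

\begin{abstract}
We study the $n\times n$ Hankel determinant of the weight $e^{-n(z-\log z+t/z)}$, $t<0$, on a contour that depends on a complex parameter $\alpha$. Xu, Dai and Zhao described its second logarithmic derivative in a window of width $n^{-4/5}$ around a critical value $t_{cr}$, away from the poles of a Painlev\'e I transcendent. We obtain the asymptotics of the determinant itself, including the constant factor, for all $t<0$ and all $\alpha$, except at a second critical value $t_*\approx-2.518$ when $\alpha\ne0,1$. In the window the limit is a Painlev\'e I tau function. The convergence is uniform across the poles and has the optimal rate. Beyond $t_{cr}$, for $\alpha\neq0,1$, the determinant is given by theta series. The equilibrium measure is then supported on a tripod if $t>t_*$ and on two arcs if $t<t_*$.
\end{abstract}

\section{Introduction and statement of results}

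Let $V_t(z)=z-\log z+t/z$ with $t<0$, and let $\alpha\in\mathbb C$. Let $\Gamma_+$ be a path that leaves the origin into the left half-plane, turns through the upper half-plane and ends at $+\infty$. Let $\Gamma_-$ be its mirror image. We consider
\begin{equation}
D_n(t)=\det(\mu_{j+k})_{j,k=0}^{n-1},\qquad
\mu_j=\Big(\alpha\int_{\Gamma_+}+(1-\alpha)\int_{\Gamma_-}\Big)z^je^{-nV_t(z)}\,dz .
\end{equation}
For $\alpha=0,1$ these are the boundary values on the negative axis of the determinant for the same weight on $(0,\infty)$. That determinant is, up to normalization, the Laplace transform of the distribution of the Wigner time delay \cite{TM}. Chen and Its \cite{CI} identified it as a Painlev\'e III tau function. Its large-$n$ behaviour for a positive parameter is studied in \cite{XDZ15,MW}, among others. The moments are cylinder functions, and such determinants are analysed for fixed $n$ in \cite{PP}.

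The case $t<0$ was taken up by Xu, Dai and Zhao \cite{XDZ}. Put $v_c=2^{1/3}$ and
\begin{equation}\label{const}
t_{cr}=-\tfrac34(v_c-1)^2,\quad q_{cr}=-\frac{v_c}{2-v_c},\quad
K=\Big(\frac{2q_{cr}(q_{cr}-1)}{|t_{cr}|^3}\Big)^{1/5},\quad s=Kn^{4/5}(t_{cr}-t).
\end{equation}
With $H_n=t\frac{d}{dt}\log D_n$, their main result \cite[Theorem 2]{XDZ} reads
\begin{equation}\label{XDZ}
n^{-2}H_n'(t)=q_{cr}+|t_{cr}|K^2\,y_\alpha(s)\,n^{-2/5}+O(n^{-3/5}).
\end{equation}
Here $y_\alpha$ is a tronqu\'ee solution of Painlev\'e I, and $s$ is real, bounded, and bounded away from the poles of $y_\alpha$.

More is known for polynomial potentials. Painlev\'e I asymptotics for the quartic weight were proved in \cite{DK}, and Bertola and Tovbis \cite{BT} treated the recurrence coefficients near the poles. For the cubic weight, Bleher and Dea\~no \cite{BD} found the partition function in the critical window and showed that its zeros tend to the poles. The two-arc and tripod phases of the cubic model are studied by Barhoumi, Bleher, Dea\~no and Yattselev \cite{BBDY1,BBDY2}; see also \cite{BM} for the general steepest descent scheme. For real potentials with several cuts, theta series were predicted in \cite{BDE}, and explicit constant factors were obtained in \cite{CGM,CFWW}.

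The aim here is to determine $D_n(t)$ along the negative axis. We know of no earlier large-$n$ result for $D_n(t)$ at a fixed $t<t_{cr}$, nor of an evaluation of the constant factor for a tripod in any model.

\subsection{The tau function of Painlev\'e I}

Let $y_\alpha$ be the solution of $y''=6y^2+s$ used in \cite{XDZ}. Its Stokes multipliers in the notation of \cite{Ka} are $s_0=0$, $s_{-1}=i\alpha$, $s_1=i(1-\alpha)$. By \cite{Ka},
\begin{equation}\label{yas}
y_\alpha(s)=\sqrt{-s/6}-\frac1{48s^2}+O(|s|^{-9/2}),\qquad s\to-\infty .
\end{equation}
Its tau function $\T_\alpha$ is defined by $(\log\T_\alpha)''=-y_\alpha$ and
\begin{equation}\label{tauas}
\log\T_\alpha(s)=-\tfrac{2\sqrt6}{45}(-s)^{5/2}-\tfrac1{48}\log(-s)+O(|s|^{-5/2}),\qquad s\to-\infty .
\end{equation}
It is entire. Its zeros are simple and are the poles of $y_\alpha$.

\subsection{Two families of spectral curves}

The first family has genus zero and is parametrized by
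\begin{equation}\label{tv}
t=\frac{(1-v^2)(2-v)^2}{4v^2}.
\end{equation}
For $t>t_{cr}$ we take the root $v\in(0,v_c)$. For $t<t_{cr}$ there are two real and two nonreal roots. We take the one with $\im v<0$ if $\alpha=1$ and the one with $\im v>0$ if $\alpha=0$. In each case $v\to0$ as $|t|\to\infty$. With principal logarithms, set
\begin{gather}
\E_0(t)=\frac{v^2}4+v+\frac2v-\frac14+\frac32\log v-2\log(1+v)+\frac12\log(2-v),\\
D_n^{(0)}(t)=(2\pi)^ne^{\zeta'(-1)}n^{-1/12}\Big(\frac{4(2-v^3)}{(2-v)^3}\Big)^{-1/24}e^{-n^2\E_0(t)} .\label{D0}
\end{gather}
The 24th root is continued from the value $1$ at $v=0$. Let $\E_{cr}(t)$ be the quadratic Taylor polynomial of $\E_0$ at $t_{cr}$, taken from the right.

The second family has genus one. For $t\le t_{cr}$ let
\begin{equation}\label{P}
P(z)=z^4-6z^3+Cz^2+2tz+t^2,\qquad Q(z)=\frac{P(z)}{4z^4},
\end{equation}
where $C=C(t)$ is the unique real solution of
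\begin{equation}\label{Bout}
\mathcal B(C):=\int_0^\infty\Big(\sqrt{\max(P(x),0)}+\sqrt{\max(P(-x),0)}-2x^2+2t\Big)\frac{dx}{x^2}=0 .
\end{equation}
Let $p_*\approx1.809$ be the unique zero in $(1,\infty)$ of
\begin{equation}
\Lambda(p)=\frac2p\sqrt{(2+p)(2+p^3)}-3\arsinh\frac{p^2+2}{(p-1)\sqrt{2p}}-\arsinh\frac{p^2-2}{(p+1)\sqrt{2p}} .
\end{equation}
Let $t_*\approx-2.518$ be the value of \eqref{tv} at $v=-p_*$. By a trajectory we mean a curve on which $Q\,dz^2<0$. Points marked $\pm$ are complex conjugates, with $+$ in the upper half-plane.

\begin{prop}\label{curve}
{\rm(i)} If $t_*<t<t_{cr}$, then $P$ has roots $0<a<b$ and $a_\pm$. The segment $\Sigma_0=[a,b]$ and two trajectories from $a$ to $a_\pm$ form a tripod $\Sigma$.

{\rm(ii)} If $t<t_*$, then $P$ has roots $a_\pm,b_\pm$. A trajectory $\Sigma_0$ joins $b_-$ to $b_+$ across the positive axis. Two trajectories, whose union we call $\Sigma$, join $a_\pm$ to $b_\pm$.

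In both cases $d\mu=\pi^{-1}|Q|^{1/2}|dz|$ is a probability measure on $\Sigma$.
\end{prop}

We attach to this curve the numbers
\begin{gather*}
\E(t)=\int\re V_t\,d\mu-\iint\log|z-x|\,d\mu(z)\,d\mu(x),\qquad m=\frac1\pi\int_{\Sigma_0}|Q|^{1/2}|dz|,\\
J_0=\int_{\{x\in\mathbb R:\,P(x)>0\}}\frac{dx}{\sqrt P},\qquad J_1=\Big|\int_{\Sigma_0}\frac{dz}{\sqrt P}\Big| .
\end{gather*}
In case (i) put $\Pi=J_1/\pi$, $\sigma=J_0/(2J_1)$, $m_+=(1-m)/2$, and
\begin{gather}
\Theta_n=\mathcal L(\alpha)\sum_{k\in\mathbb Z}(-1)^{\frac{k(k-1)}2}\big(\alpha(1-\alpha)\big)^{\frac{2k-1}4}
\exp\Big\{-\pi\sigma\Big(k-\frac12-2nm_++\frac1{2\pi i}\log\frac{\alpha}{1-\alpha}\Big)^2\Big\},\label{Th3}\\
\mathcal L(\alpha)=\exp\Big\{\frac1{4\pi i}\int_{1/2}^\alpha\log\frac{x}{1-x}\;d\log\big(x(1-x)\big)\Big\}.\notag
\end{gather}
All branches are continued from $\alpha=1/2$ along one fixed path. In case (ii) put $\Pi=J_0/(2\pi)$, $\sigma=2J_1/J_0$, $m_+=1/2$, and
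\begin{equation}\label{Th2}
\Theta_n=i^{n^2}\sum_{k\in\mathbb Z}(-1)^k\alpha^k(1-\alpha)^{n-k}\exp\big\{-\pi inm(2k-n)-\pi\sigma(k-n/2)^2\big\}.
\end{equation}

\subsection{Statement of main results}

In all three theorems $\alpha$ is fixed and $n\to\infty$.

\begin{thm}\label{T1}
We have $D_n(t)=D_n^{(0)}(t)\big(1+O(n^{-1})\big)$, uniformly on compact subsets of $(t_{cr},0)$. If $\alpha\in\{0,1\}$, the same holds on compact subsets of $(-\infty,t_{cr})$.
\end{thm}

\begin{thm}\label{T2}
Uniformly for $s$ in compact subsets of $\mathbb C$,
\begin{equation}\label{crit}
D_n(t)=(2\pi)^ne^{\zeta'(-1)}\Big(\frac{K(2-v_c)^7}{384\,v_c^2}\Big)^{1/48}n^{-1/15}e^{-n^2\E_{cr}(t)}\Big(\T_\alpha(s)+O(n^{-2/5})\Big).
\end{equation}
The order of the error term cannot be improved.
\end{thm}

By Cauchy's estimates, \eqref{crit} gives \eqref{XDZ} for complex $s$ with the smaller error $O(n^{-4/5})$. By Rouch\'e's theorem, each pole of $y_\alpha$ has exactly one zero of $D_n$ within distance $O(n^{-2/5})$ in the variable $s$, and there are no other zeros with $s$ bounded.

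\begin{thm}\label{T3}
Let $\alpha\neq0,1$. Uniformly on compact subsets of $(-\infty,t_*)\cup(t_*,t_{cr})$,
\begin{equation}\label{ell}
D_n(t)=(2\pi)^ne^{2\zeta'(-1)}\Big(\frac{16|t|}n\Big)^{1/6}\frac{e^{-n^2\E(t)}}{|\disc P|^{1/12}\,\Pi^{1/2}}
\Big(\Theta_n+O\big(n^{-1}|\alpha(1-\alpha)|^{nm_+}\big)\Big).
\end{equation}
\end{thm}

The series $\Theta_n$ is of order $|\alpha(1-\alpha)|^{nm_+}$ away from its zeros. No neighbourhood of these zeros is excluded.

\begin{rmk}
For $\alpha\in\{0,1\}$ the theorems cover every $t<0$. For other $\alpha$ we have no result at the single point $t_*$. We also do not claim uniformity as $t\to t_*$, or in the range $n^{-4/5}\ll t_{cr}-t\ll1$.
\end{rmk}

\begin{rmk}
The first part of Theorem \ref{T1} is a variant of the known one-cut asymptotics recalled in \cite{CFWW}. Theorem \ref{T2} is the counterpart of the result of \cite{BD}. Its proof starts from \eqref{XDZ} and uses the Painlev\'e III equation. For Theorem \ref{T3} we deform the potential to a symmetric one whose determinant factorizes, an idea used for real potentials in \cite{CGM,CFWW}. Dilogarithmic factors like $\mathcal L$ are known in connection formulas for Painlev\'e I \cite{LR,IM}.
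\end{rmk}

Section 2 collects identities for finite $n$. Section 3 constructs the equilibrium measures and proves Proposition \ref{curve}. Section 4 contains the Riemann--Hilbert (RH) analysis, which ends in a formula for the variation of $\log D_n$. The theorems are proved in Section 5.

\section{Finite Hankel determinants and the Painlev\'e III equation}

For a weight $w$ on a contour $\Gamma$, let $Y$ solve the RH problem of Fokas, Its and Kitaev \cite{FIK}:
\[
Y_+=Y_-\mat1w01\ \text{ on }\Gamma,\qquad Y=\big(I+Y_{-1}z^{-1}+O(z^{-2})\big)z^{n\sigma_3}\ \text{ at }\infty .
\]
Logarithmic singularities are allowed at the ends of $\Gamma$. The problem is solvable exactly when the Hankel determinant $D_n$ of $w$ is nonzero. Put $U=Y^{-1}Y'$. For a weight depending on a parameter, Jacobi's formula and the Christoffel--Darboux identity give the first relation below. The jump of $Y$ gives the second:
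\begin{equation}\label{DI}
(\log D_n)^{\displaystyle\cdot}=\frac1{2\pi i}\int_\Gamma\dot w\,U_{21}\,dz,\qquad (U_{11})_--(U_{11})_+=w\,U_{21}.
\end{equation}

For our weight, write $h=H_n/n^2$, $q=h'$ and $\beta=(Y_{-1})_{12}(Y_{-1})_{21}$. By \cite[Section 3]{CI},
\begin{equation}\label{CI}
h=2+\frac{(Y_{-1})_{11}}n,\qquad \beta=2+tq-h,\qquad \frac{(tq')^2}{n^2}=(1-3q)^2-4\beta q(q-1).
\end{equation}
These identities are proved there for $t>0$ on the contour $(0,\infty)$. Continuation to $\arg t=(2\alpha-1)\pi$ gives them for every integer $\alpha$. After clearing denominators they are polynomial in $\alpha$, so they hold for all $\alpha$.

Set $q=(1-\cosh\varphi)/2$. Solve the last identity for $\beta$, differentiate, and use $\beta'=tq'$. If $q$ is not constant, the result is
\begin{equation}\label{ODE}
\frac1{n^2}\Big(t\frac d{dt}\Big)^2\varphi=\big(t-\mathsf T(q)\big)\sinh\varphi,\qquad \mathsf T(q)=\frac1{4q^2}-\frac1{(q-1)^2}.
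\end{equation}
Note that \eqref{tv} says $t=\mathsf T(q_0)$ with $q_0=-v/(2-v)$.

\section{Equilibrium measures}

\subsection{Regular configurations}

Let $\Sigma$ be a union of oriented analytic arcs $\Sigma_j$, $j\ge1$, of one of three shapes: one arc, two disjoint arcs, or a tripod. The legs of a tripod point away from the junction and are numbered counterclockwise modulo 3. We call the endpoints of the arcs \emph{vertices}. Let $\mu$ be a probability measure on $\Sigma$, with $m_j=\mu(\Sigma_j)$, and let $V$ be holomorphic near $\Sigma$. Put
\[
g(z)=\int\log(z-x)\,d\mu(x),\qquad\phi=V/2-g .
\]

\begin{defn}
The triple $(\Sigma,\mu,V)$ is a \emph{regular configuration} if the following hold.

(a) On $\Sigma_j$ the sum $\phi_++\phi_-$ is a constant $l_j$, and all $l_j$ have the same real part $l$.

(b) $Q=\phi'^2$ extends holomorphically across $\Sigma$. It has simple zeros at the vertices and no other zeros on $\Sigma$.

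(c) If there are four vertices, the triple is symmetric under conjugation. For a tripod, $\Sigma_1$ is real and points to the right. For two arcs, $\Sigma_1$ lies in the upper half-plane and $\Sigma_2$ is its oriented mirror image.
\end{defn}

In (c) we use a symmetric branch of $g$. For two arcs it is the branch along a symmetric path $\Sigma_0$ that joins the two terminal points. We have $d\mu=\phi'_+dz/(\pi i)$. Hence $\re\phi<l/2$ on both sides of each arc, and $\re\phi>l/2$ on a short \emph{tail} that prolongs a free end.

Define the energy by $\E=\frac12\big(\int V\,d\mu+\sum m_jl_j\big)$. With four vertices this is the real energy of Section 1.2. Let $A_j$ be the counterclockwise loop around $\Sigma_j$; for a tripod it begins and ends at the junction. Let $\oint$ denote integration around all of $\Sigma$. If $f_++f_-$ is a constant $k_j$ on $\Sigma_j$, and a differential $\varpi$ changes sign across $\Sigma$, then
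\begin{equation}\label{odd}
2\oint f\varpi=\sum_jk_j\oint_{A_j}\varpi .
\end{equation}

In a smooth family of configurations, $\dot g$ is single-valued off $\Sigma$ and is $O(1/z)$ at infinity. So $\oint g'\dot g\,dz=0$, and
\[
\Big(\int V\,d\mu\Big)^{\displaystyle\cdot}=\int\dot V\,d\mu-\frac1{\pi i}\oint\phi'\dot g\,dz=2\int\dot V\,d\mu-\sum m_j\dot l_j ,
\]
where we used $\dot g=\dot V/2-\dot\phi$ and \eqref{odd}. By symmetry $\sum\dot m_jl_j=0$. Therefore
\begin{equation}\label{dE}
\dot\E=\int\dot V\,d\mu .
\end{equation}

\begin{lem}\label{connect}
Two regular configurations with four vertices, the same shape and the same masses are joined by a piecewise smooth family of regular configurations.
\end{lem}

\begin{proof}
A univalent map $\psi$ near $\Sigma$ transports a configuration. We take $\psi(\Sigma)$, $\psi_*\mu$, and the potential
\[
\tilde V(\psi(z))=V(z)+2\int\log\frac{\psi(z)-\psi(x)}{z-x}\,d\mu(x).
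\]
Then $\tilde\phi\circ\psi=\phi$, so (a) and (b) persist.

Consider the homeomorphism between the two given supports that preserves mass and orientation. In the local coordinates $\int\sqrt Q$, or $(\int_e\sqrt Q)^{2/3}$ at a vertex $e$, it is the identity. Hence it extends to a symmetric univalent map $\psi$. The transported potential differs from the second given potential by a locally constant symmetric function, which we remove linearly.

It remains to join $\psi$ to the identity. For a tripod, let $f$ be a real Riemann map onto a small simply connected neighbourhood of $\Sigma$. The homotopy $f(0)+(f(\lambda z)-f(0))/\lambda$ joins $f$ to an increasing real affine map. The same applies to $\psi\circ f$, and such affine maps form a connected set. For two arcs, do this near $\Sigma_1$ with complex affine maps, adding a vertical translation to stay in the upper half-plane, and reflect.
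\end{proof}

\subsection{One arc}\label{one}

For any root $v$ of \eqref{tv} put
\[
z_0=\frac{(1+v)(2+v)}{2v},\qquad a,b=z_0\mp\frac{\sqrt2\,(1+v)}{\sqrt v},\qquad c=\frac{(1-v)(2-v)}{2v}.
\]
Then $(z+c)^2(z-a)(z-b)$ is a quartic of the form \eqref{P}, and
\begin{equation}\label{Edef}
E:=(a+c)(b+c)=\frac{(2-v)(2-v^3)}{v^2},\qquad \frac{c^2}t=\frac{1-v}{1+v}.
\end{equation}
Let $r(z)=\sqrt{(z-a)(z-b)}$ and $\phi'=(z+c)r(z)/(2z^2)$. On the curve of $r$, the function $\partial_t\int_a^z\phi'$ is odd, and its only poles are simple ones over $z=0$. So it is a multiple of $r(z)/z$, determined by the pole. This gives
\begin{equation}\label{dA}
\frac d{dt}\int_a^{-c}\phi'\,dz=\pm\frac{\sqrt E}{2t}.
\end{equation}

For $0<v<v_c$ we have $a>0$ and $a+c>0$, and $V_t'/2-\phi'$ is the Cauchy transform of a probability measure on $[a,b]$. This is the regular configuration of \cite{TM,XDZ}.

For $t_{cr}<t<0$ we deform $\Gamma_\pm$ into a semicircle with diameter $[0,-c]$, followed by $[-c,\infty)$. On $(-c,a)$ and on $(b,\infty)$, $\re\phi$ increases away from the support. On the semicircle $z=\frac{|c|}2(1+e^{i\vartheta})$, $0<\vartheta<\pi$, we have
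\begin{equation}\label{arg}
\arg\frac{d\phi}{d\vartheta}=\tfrac12\big(\vartheta+\arg(a-z)+\arg(b-z)\big)\in\Big(\vartheta-\frac\pi2,\frac\vartheta2\Big).
\end{equation}
So $\re\phi>l/2$ on the whole contour outside $[a,b]$.

In the variable $\xi=4(z-z_0)/(b-a)$, the potential $V_t(z)-V_t(z_0)$ is holomorphic in $\sqrt v$ near $0$. At $v=0$ it equals $\xi^2/2$. Thus the family ends at the Gaussian configuration.

\begin{lem}\label{onearc}
Let $t<t_{cr}$, $\alpha=1$ and $\im v<0$. Then $a$ and $b$ are the ends of a regular configuration for $V_t$. The path $\Gamma_+$ can be deformed to its arc together with two tails on which $\re\phi>l/2$.
\end{lem}

\begin{proof}
Let $|t|$ be large. The arc exists by perturbation of the Gaussian case. The factor $(z+c)/z^2$ is nearly constant in a disc $|z-z_0|<\kappa|t|^{1/2}$ with $\kappa$ small. So $\re\phi$ increases along the straight prolongations of $[a,b]$ in this disc. Outside the disc, with $z=|t|^{1/2}\xi$, we have $\phi'\to(1+\xi^{-2})/2$. We continue the tails along the ascent lines of $\re(\xi-1/\xi)$ from $i$. These lie in the upper half-plane and end at $0$, from the left, and at $+\infty$.

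Now let $t$ vary. The level set $\{\re\int_a^z\phi'=0\}$ moves by an isotopy of $\mathbb C\setminus\{0\}$, with fixed asymptotic directions, as long as it avoids the double zero $-c$. The isotopy carries the arc and the tails along. The integral in \eqref{dA} tends to $0$ as $t\uparrow t_{cr}$. It therefore suffices to show that $E$ is never real, since the real part of the integral is then strictly monotone. We have
\[
E-4t=2v^{-1}+3-6v+2v^2,\qquad E+4t=8v^{-2}-6v^{-1}-3+2v .
\]
If both were real with $v$ nonreal, then $2\re v=3+|v|^{-2}$ and $8\re v=3|v|^2+|v|^4$. Since $\re v<|v|$, the first equation forces $|v|>1.6$ and the second forces $|v|<1.6$.
\end{proof}

Expanding $g'=V_t'/2-\phi'$ at $0$ and at $\infty$ gives
\begin{equation}\label{mom}
\int\frac{d\mu}z=\frac{v(4-v-v^2)}{(1+v)(2-v)^2}=\E_0'(t),\qquad \frac{(b-a)^2}{16}-\int z\,d\mu=tq_0 .
\end{equation}
As $v\to0$, the Gaussian limit gives $\E=V_t(z_0)-\log\frac{b-a}4+\frac34+o(1)=\E_0+o(1)$. By \eqref{dE}, $\E=\E_0$ along both families.

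\subsection{The tripod and the two arcs}

\begin{proof}[Proof of Proposition \ref{curve}]
The function $\mathcal B$ is the finite part of $\int\sqrt P\,x^{-2}dx$ over $\{P>0\}$. It is continuous and strictly increasing in $C$, and it tends to $\pm\infty$ with $C$. So $C(t)$ is well defined and continuous. It is smooth where $P$ has simple roots, because there $\mathcal B$ is a period and $\partial_C\mathcal B=J_0/2$.

\emph{Step 1: real roots.} Let $t<t_{cr}$ and $f(x)=P(x)/x^2-C$. The function $f$ has four critical points, and they include $-c$ for each root $v$ of \eqref{tv}. By \eqref{Edef}, two of them are nonreal. Hence $f$ has exactly one critical point on each half-axis. Also $f(-x)>f(x)$ for $x>0$. So each half-axis contains zero or two roots of $P$, and negative roots occur only together with two simple positive roots.

Let $C_+$ be the value of $C$ for which there is a positive double root. It corresponds to the root $v=-p<-1$, for which $(x-a)(x-b)=(x-z_0)^2+d^2$ with $d=(p-1)\sqrt{2/p}$. Taking $r>0$ on $\mathbb R$, a primitive of $(x+c)r(x)/x^2$ is
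\[
\Big(1-\frac cx\Big)r(x)-3\arsinh\frac{x-z_0}d-\arsinh\frac{ab-z_0x}{d|x|}.
\]
Its value at $-c$ is $\Lambda(p)$, and it follows that $\mathcal B(C_+)=-2\Lambda(p)$. By \eqref{dA}, $\Lambda$ is strictly monotone. It runs from $-\infty$ to $+\infty$, and $\Lambda(3/2)<0$, so $t_*<t_{cr}$. Thus $P$ has two simple positive roots for $t>t_*$, and no real root for $t<t_*$. In the latter case the roots are simple, since $P$ is never a square.

\emph{Step 2: periods.} The residues of $\sqrt Q\,dz$ are real. The real part of its period over $\{P>0\}$ is a multiple of $\mathcal B=0$. If there are four real roots, the set $\{P>0\}$ has two components on the real circle. Integration in the upper half-plane shows that they contribute equally to $\mathcal B$, so both contribute zero. The period around a real interval with $P<0$ is imaginary, and so is the period around a symmetric path joining two conjugate roots. Hence all periods are imaginary. For a root $e$, the function $u(z)=|\re\int_e^z\sqrt Q\,dz|$ is therefore well defined and vanishes at all roots.

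All zeros of $Q$ lie on one level of $u$. So the structure theorem for trajectories \cite{St} allows only half-plane domains, and $\{u=0\}$ is the critical graph. There are four faces, which we label by their asymptotic directions $0^+,0^-,+\infty,-\infty$. Let $L(F)$ be the total length of the edges on the boundary of the face $F$ that join two roots. Lengths are measured by $\pi^{-1}|Q|^{1/2}|dz|$ and counted with multiplicity. We have $\int\sqrt Q\approx\frac z2-\frac32\log z$ at $\infty$ and $\int\sqrt Q\approx\frac t{2z}-\frac12\log z$ at $0$. Following the imaginary parts around these points gives
\begin{equation}\label{len}
L(-\infty)-L(+\infty)=3,\qquad L(0^-)-L(0^+)=1 .
\end{equation}

\emph{Step 3: the graph.} By the maximum principle, the part of the graph in the upper half-plane is a forest. It has one leaf at $0$, one at $\infty$, and one at each real root, counted with multiplicity. It also has one leaf on each half-axis that contains no root, because $\re\int\sqrt Q$ is monotone and unbounded in both directions there. No edge in the upper half-plane joins two roots on the same half-axis. Every edge of the full graph ends at a root.

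Suppose there are real roots $e_1\le e_2<0<e_3<e_4$. By planarity, either $e_2$ is joined to $0$ or $e_1$ is joined to $\infty$. Then $L(0^-)=0$ or $L(-\infty)=0$, contrary to \eqref{len}. So there is no negative root. Let $x_0$ be the leaf on the negative axis, and let $\ell$ be the length of the edge through it.

Suppose there are roots $0<a<b$. Three of the leaves $x_0,0,a,b,\infty$ are joined to $a_+$. The other two are neighbours joined to each other, so they are $0,a$ or $b,\infty$. In the first case $L(0^+)=0$ and $L(-\infty)=\ell\le L(0^-)$, which contradicts \eqref{len}. So $a_+$ is joined to $x_0$, $0$ and $a$. If $m_+$ is the length of the edge $aa_+$, then \eqref{len} reads $2m+2m_++\ell=3$ and $\ell-2m_+=1$. Hence $m+2m_+=1$.

Suppose there is no real root, and let $x_1$ be the leaf on the positive axis. The two upper roots are joined by an edge, of length $m_+$ say. The leaves are attached to them in the pairs $(x_0,0),(x_1,\infty)$ or $(0,x_1),(\infty,x_0)$. By \eqref{len}, the first pairing gives $m_+=1/2$ and the second gives $m_+=-1/2$. So the first holds, and we have (ii).
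\end{proof}

The branch $\sqrt P\sim z^2$ off $\Sigma$ is positive on the negative axis, so $\sqrt P=-t-z+O(z^2)$ at $0$. Hence $V_t'/2-\sqrt Q$ is holomorphic off $\Sigma$ and behaves like $1/z$. It is the Cauchy transform of a real measure with mass one and total variation one, which must be $\mu$. Thus $(\Sigma,\mu,V_t)$ is regular.

Moreover $\re\phi-l/2=u$ on the faces $0^-$ and $+\infty$. These faces contain tails from $a_\pm$ to $0$, and from $b$ or $b_\pm$ to $+\infty$. So the contour can be deformed to $\Sigma$ and its tails. The weight on $\Sigma_j$ and its tails is $c_je^{-nV_t}$, where
\begin{equation}\label{cj}
(c_1,c_2,c_3)=(1,-\alpha,\alpha-1)\ \text{ for the tripod},\qquad(c_1,c_2)=(\alpha,1-\alpha)\ \text{ for two arcs}.
\end{equation}

At $t_{cr}$ the quartic of Section \ref{one} has a triple root and satisfies \eqref{Bout}, by integration in the upper half-plane. Hence $m\to1$ as $t\uparrow t_{cr}$. Also $m\to0$ as $t\downarrow t_*$. So there is a $t_0\in(t_*,t_{cr})$ at which all three legs have mass $1/3$.

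\section{Nonlinear steepest descent analysis}

Consider a compact family of regular configurations. Give the arcs and their tails the weights $c_je^{-nV}$, with $c_j$ in a compact subset of $\mathbb C\setminus\{0\}$ and $\sum c_j=0$ for a tripod. Adding a constant to $V$ multiplies $D_n$ and $e^{-n^2\E}$ by the same factor, so we assume $l=0$. Then the numbers $\gamma_j=c_je^{-nl_j}$ stay in a compact subset of $\mathbb C\setminus\{0\}$.

\subsection{The transformations $Y\to T\to S$}

As usual \cite{De}, let $T=Ye^{-ng\sigma_3}$, and open a lens around each arc:
\[
S=T\mat10{\mp c_j^{-1}e^{2n\phi}}1\quad\text{on the $\pm$ side of }\Sigma_j,\qquad S=T\quad\text{elsewhere}.
\]
Near a junction, the lips of the lenses around $\Sigma_j$ and $\Sigma_{j+1}$ run together along a ray $r_j$ in the sector between these legs. We call this sector $j$. Away from the vertices, the jumps of $S$ on the lips and tails are exponentially close to $I$. For two arcs and odd $n$, the matrices $T$, $S$ and the matrix $N$ below change sign around each arc. The sign cancels in every expression that we use.

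\subsection{The global parametrix}

We seek $N$ with $N(\infty)=I$, at most fourth-root singularities at the vertices, and
\[
N_+=N_-\mat0{\gamma_j}{-\gamma_j^{-1}}0\quad\text{on }\Sigma_j .
\]
The differential $\omega=(N^{-1}N')_{11}\,dz$ changes sign across $\Sigma$. Put
\[
\nu_j=\frac1{2\pi i}\oint_{A_j}\omega,\qquad \mathsf H_e=\frac12\Res_{z=e}\tr(N'N^{-1})^2 .
\]
For one arc, $N$ is a diagonal conjugate of $M^{-1}\big(\frac{z-b}{z-a}\big)^{-\sigma_3/4}M$, where $M=(I+i\sigma_1)/\sqrt2$. Then $\omega=0$ and $\sum\mathsf H_e\,de=-\frac18d\log(b-a)$.

For four vertices, consider the elliptic curve of $\sqrt{\prod(z-e)}$. Take $A=A_1$. Let $B=A_3$ for a tripod, and let $B$ be the loop around $\Sigma_0$ for two arcs. Let $du$ be the normalized holomorphic differential and $\tau$ its $B$-period. Put
\[
\Pi=\frac1{2\pi}\Big|\oint_A\frac{dz}{\sqrt{\prod(z-e)}}\Big| .
\]
By symmetry, $\tau=-\frac12+i\sigma$ for a tripod and $\tau=i\sigma$ for two arcs. For $V_t$, these $\Pi$ and $\sigma$ are the numbers of Section 1.2.

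Continuation along $A$ and $B$ multiplies the first column of $N$ by $e^{2\pi i\sa}$ and $e^{-2\pi i\sbb}$. Reading off the jumps, we find
\begin{equation}\label{char}
e^{2\pi i\sbb}=-\frac{\gamma_1}{\gamma_2},\qquad e^{2\pi i\sa}=-\frac{\gamma_3}{\gamma_2}\ \text{ (tripod)},\qquad e^{2\pi i\sa}=(-1)^n\ \text{ (two arcs)}.
\end{equation}
Let $\theta(u)=\sum_ke^{\pi i\tau(k+\sa)^2+2\pi i(k+\sa)(u+\sbb)}$, and let $\theta_1$ be the odd theta function. We use the following results of Kitaev and Korotkin \cite{KK,Ko}. If $\theta(0)\neq0$, then $N$ exists and depends holomorphically on the vertices and the $\gamma_j$. Moreover,
\begin{gather*}
\big(N(x)^{-1}N(z)\big)_{11}=(z-x)\sqrt{u'(z)u'(x)}\;\frac{\theta(u(z)-u(x))\,\theta_1'(0)}{\theta(0)\,\theta_1(u(z)-u(x))},\\
\mathsf H_e=\frac{\partial}{\partial e}\log\Big[\theta(0)\Big(\oint_A\frac{dz}{\sqrt{\prod(z-e)}}\Big)^{-1/2}\prod_{j<k}(e_j-e_k)^{-1/8}\Big].
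\end{gather*}
The first formula gives $\omega=(\theta'/\theta)(0)\,du$. Hence, by \eqref{char},
\begin{equation}\label{nu}
\sum\nu_j\,d\log\gamma_j=\frac{\theta'(0)}{\theta(0)}(d\sbb+\tau\,d\sa)=d_{\sa,\sbb}\log\theta(0)-2\pi i\,\sbb\,d\sa .
\end{equation}
We call a family \emph{admissible} if $\sbb+\tau\sa$ stays at a distance from $\frac{1+\tau}2+\mathbb Z+\tau\mathbb Z$ that is bounded below independently of $n$. Then $N$ and its parameter derivatives are bounded on compact sets off the vertices. Families with one arc are always admissible.

\subsection{The local parametrices and the final transformation}

The matrix $\hat S=Se^{-n\phi\sigma_3}$ has constant jumps. At a free end of $\Sigma_j$, the product $\hat Sc_j^{\sigma_3/2}$ has the jumps of the Airy model, up to orientation. That model has the solution
\[
\Phi_{\rm Ai}(\xi)=\xi^{-\sigma_3/4}\Big(I+\frac{i}{48\,\xi^{3/2}}\mat0570+O(\xi^{-3})\Big)Me^{-\frac23\xi^{3/2}\sigma_3}.
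\]
At a junction, the jump on $r_j$ is lower triangular with entry $c_j^{-1}+c_{j+1}^{-1}$. Multiply $\hat S$ on the right by $(\sqrt{c_1c_2c_3}/c_{j+2})^{\sigma_3}$ in sector $j$. Since $\sum c_j=0$, the jumps become $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on each leg and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ on each ray. Now remove the jumps on $\Sigma_2$ and $\Sigma_3$, by an antidiagonal factor in sector 2 and a sign in one other sector. What remains is again the Airy model.

Thus at each vertex $e$ there is a local coordinate $\zeta$ with $\zeta\zeta'^2=Q$ such that
\begin{equation}\label{NF}
N=F\,\zeta^{-\sigma_3/4}M\,L\,\delta^{-\sigma_3}.
\end{equation}
Here $F$ is holomorphic and invertible. In each sector $L$ is a numerical matrix, diagonal or antidiagonal. At a free end $\delta^2=\gamma_j$, and in sector $j$ of a junction $\delta^2=\gamma_j\gamma_{j+1}/\gamma_{j+2}$.

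We obtain the local parametrix $P^{(e)}$ from \eqref{NF} by replacing $\zeta^{-\sigma_3/4}M$ with $n^{\sigma_3/6}\Phi_{\rm Ai}(n^{2/3}\zeta)e^{\frac23n\zeta^{3/2}\sigma_3}$. On a small fixed circle around $e$,
\[
P^{(e)}N^{-1}=I+\frac{FZF^{-1}}n+O(n^{-2}),\qquad Z=\frac i{48}\mat0{5\zeta^{-2}}{7\zeta^{-1}}0 .
\]
Let $R=S(P^{(e)})^{-1}$ in the discs and $R=SN^{-1}$ elsewhere. In an admissible family, $R$ solves a small-norm problem \cite{De}. So $D_n\neq0$ for large $n$. Outside the discs,
\begin{equation}\label{R}
R=I+R_1/n+O(n^{-2}),
\end{equation}
where $R_1$ is the sum of the principal parts of the functions $FZF^{-1}$. The expansion may be differentiated in $z$.

The length of the tails is immaterial. Suppose we add pieces of contour on which $\re\phi$ is positive and bounded away from zero, and on which $e^{-2\phi}$ is integrable. Multiply the weight there by a parameter in $[0,1]$; the analysis above still applies. The first column of $Y$ is polynomial, and it is $O(e^{n\re g})$ away from $\Sigma$ by the maximum principle. Hence $U_{21}=O(ne^{2n\re g})$ on the added pieces. By \eqref{DI}, they change $D_n$ by a factor $1+O(e^{-\kappa n})$ with $\kappa>0$. From now on we may therefore use short tails, whose outer ends are locally independent of the parameter.

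\subsection{Variation of the determinant}

\begin{prop}\label{var}
Consider an admissible path of bounded length, made of finitely many pieces on which either the configuration or the constants $c_j$ vary. Up to $O(1/n)$, the increment of $\log D_n$ is the integral of
\begin{equation}\label{form}
-n^2d\E+n\sum_jm_j\,d\log c_j+\sum_j\nu_j\,d\log\gamma_j+\sum_e\mathsf H_e\,de-\frac1{48}\,d\log\prod_eQ'(e).
\end{equation}
\end{prop}

\begin{proof}
\emph{Varying the configuration.} Let $\mathsf G=N\sigma_3N^{-1}$. On a contour around $\Sigma$ and its tails, \eqref{R} gives
\[
U_{11}=ng'+(N^{-1}N')_{11}+\frac1{2n}\tr(\mathsf GR_1')+O(n^{-2}).
\]
By \eqref{DI}, $(\log D_n)^{\displaystyle\cdot}=-\frac n{2\pi i}\oint\dot VU_{11}\,dz$. The first term of $U_{11}$ contributes $-n^2\dot\E$, by \eqref{dE}. In the second we may replace $\dot V$ by $2\dot\phi$. By \eqref{odd} it contributes $-n\sum\dot l_j\nu_j=\sum\nu_j\dot\gamma_j/\gamma_j$.

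For the third term, introduce the derivation $\partial=\sum\dot l_j\gamma_j\,\partial/\partial\gamma_j$ and put
\[
\mathsf B=(\partial N)N^{-1}+\dot\phi\,\mathsf G .
\]
Across $\Sigma_j$ the two summands have the jumps $-\dot l_j\mathsf G_+$ and $\dot l_j\mathsf G_+$. So $\mathsf B$ has no jump. In \eqref{NF}, $\partial\log\delta$ is the total derivative of the value of $\phi$ at $e$ in the sector concerned. Therefore, near $e$,
\[
\mathsf B=(\partial F)F^{-1}+\dot\zeta\,FXF^{-1},\qquad X=\mat0{-i}{i\zeta}0 ,
\]
and $\mathsf B$ is holomorphic there. The difference $\frac12\dot V\mathsf G-\mathsf B$ is holomorphic outside $\Sigma$ and is $O(1/z)$. Hence the third term contributes
\[
-\frac1{2\pi i}\oint\tr(\mathsf BR_1')\,dz=\sum_e\Res_{z=e}\tr(\mathsf B'FZF^{-1}).
\]
Write $W=F^{-1}F'$. The residue at $e$ equals
\begin{equation}\label{three}
\partial\Res\tr(ZW)+\Res\tr\big(Z(\dot\zeta X)'\big)+\Res\,\dot\zeta\tr\big([X,Z]W\big).
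\end{equation}
We have $\tr(ZX)=1/(24\zeta)$, $\tr(ZX')=-5\zeta'/(48\zeta^2)$ and $[X,Z]=\sigma_3/(4\zeta)$. Also $\dot\zeta(e)=-\dot e\,\zeta'(e)$ and $Q'(e)=\zeta'(e)^3$. So the last two terms of \eqref{three} add up to
\[
-\frac{\dot\zeta'(e)}{16\,\zeta'(e)}-\frac{\dot e}4\tr(\sigma_3W(e))
=-\frac1{48}\big(\log Q'(e)\big)^{\displaystyle\cdot}+\dot e\Big(\frac{\zeta''(e)}{16\,\zeta'(e)}-\frac14\tr(\sigma_3W(e))\Big).
\]
By \eqref{NF}, the last bracket is $\mathsf H_e$.

It remains to treat $\Xi=\Res\tr(ZW)$. It is a smooth function of the configuration and the $\gamma_j$, bounded together with its derivatives. Its total derivative along the path is $-n\,\partial\Xi+O(1)$. Hence the integral of $\partial\Xi$ is $O(1/n)$.

\emph{Varying the $c_j$.} Let $\Phi=Ye^{-nV\sigma_3/2}$ and $\hat U=\Phi^{-1}\Phi'$. By \eqref{DI},
\begin{equation}\label{wv}
(\log D_n)^{\displaystyle\cdot}=\frac1{2\pi i}\sum_j\frac{\dot c_j}{c_j}\int_{A_j}\hat U_{11}\,dz,
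\end{equation}
where $A_j$ now also surrounds the tails. Outside the discs and lenses, $\hat U_{11}\,dz=\hat\omega+O(1/n)$ with $\hat\omega=\omega-n\,d\phi$. Also $\frac1{2\pi i}\oint_{A_j}\hat\omega=nm_j+\nu_j$. This proves the claim, except for the parts of the loops inside the disc at a junction $e$.

In that disc let the loops follow the rays $r_j$, which meet the circle at points $z_j$. These parts contribute to the sum in \eqref{wv} the amount
\begin{equation}\label{junc}
\varrho\sum_jc_{j+2}\int_e^{z_j}\hat U_{11}\,dz,\qquad \varrho=\frac{c_j\dot c_{j+1}-c_{j+1}\dot c_j}{c_1c_2c_3}.
\end{equation}
Here $\varrho$ does not depend on $j$, because $\sum c_j=\sum\dot c_j=0$.

Let $W_j=\pm(\hat S^{-1}\hat S')_{11}$ on the $\pm$ side of $\Sigma_j$. This function extends holomorphically to the disc. In sector $j$ we have $W_j=\hat U_{11}-\hat U_{12}/c_j$ and $-W_{j+1}=\hat U_{11}+\hat U_{12}/c_{j+1}$. Hence
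\[
c_{j+2}\hat U_{11}=c_{j+1}W_{j+1}-c_jW_j,
\]
and \eqref{junc} equals $\varrho\sum_jc_j\int_{z_j}^{z_{j-1}}W_j\,dz$. We move these integrals to the circle, where $W_j\,dz=\pm\hat\omega+O(1/n)$. The differential $\pm\hat\omega$ is holomorphic across $\Sigma_j$ and integrable at $e$, so we can move the paths back to the rays. Since $-c_j-c_{j+1}=c_{j+2}$, this gives \eqref{junc} with $\hat\omega$ in place of $\hat U_{11}\,dz$, up to $O(1/n)$.
\end{proof}

\subsection{Approaching the critical point}

\begin{lem}\label{apriori}
Let $d=\sqrt{t-t_{cr}}$ and $\rho=n^{-1}d^{-5/2}$. If $d$ and $\rho$ are small enough, then $D_n(t)\ne0$ and $q=q_0+O(\rho d)$.
\end{lem}

\begin{proof}
By \eqref{Edef}, $a+c\asymp d$. Use the contour of Section \ref{one}, and let the lips leave $a$ at the angles $\pm\pi/5$. Shrink the disc at $a$ to a radius $\asymp d$, so that it excludes $-c$. On its boundary $|\phi-\phi(a)|\asymp d^{5/2}$, so $N^{-1}P^{(a)}=I+O(\rho)$ there.

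Near $a$ and outside this disc, $|\re\phi|\ge\kappa|z-a|^{5/2}$ on the contour, with the correct sign and with $\kappa>0$ fixed. On the tails this follows from \eqref{arg} and the formula for $\phi'$. On the upper lip, $\arg d\phi$ lies in a small neighbourhood of $[4\pi/5,\pi]$, and the lower lip is symmetric. The remaining contours are as in the regular case.

Put $\Omega=d^{-\sigma_3/4}M$. Then $\|\Omega N\|^2=O\big((|z-a|/d)^{1/2}\big)$ near $a$, outside the disc. So the jump of $\Omega R\Omega^{-1}$ differs from $I$ by
\begin{itemize}
\item $O(\rho)$ on the small circle;
\item $O\big((|z-a|/d)^{1/2}e^{-2\kappa n|z-a|^{5/2}}\big)$ on the other contours near $a$;
\item $O(n^{-1}d^{-1/2})$ elsewhere, with decay at infinity.
\end{itemize}
The difference is $O(\rho)$ in $L^\infty$ and $O(\rho d)$ in $L^1$, and the Cauchy operators are uniformly bounded. Hence $R$ exists. The coefficient $S_{-1}$ of $1/z$ in $S$ satisfies
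\[
\Omega S_{-1}\Omega^{-1}=\tfrac{b-a}4\sigma_3+O(\rho d).
\]
Thus $-\det S_{-1}=(b-a)^2/16+O(\rho d)$ and $(S_{-1})_{11}=O(\rho d^{1/2})$. Now $\beta=-\det S_{-1}-(S_{-1})_{11}^2$ and $h=2-\int z\,d\mu+(S_{-1})_{11}/n$. The claim follows from $tq=\beta+h-2$ and \eqref{mom}.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}

For one arc with fixed $c_1=1$, the form \eqref{form} is $-n^2d\E-\frac1{48}d\log\big[(b-a)^6Q'(a)Q'(b)\big]$. We compute
\[
-(b-a)^6Q'(a)Q'(b)=2^{12}\Big(\frac{4(2-v^3)}{(2-v)^3}\Big)^2 .
\]
This expression is invariant under affine changes of $z$, and $D_n$ transforms in the same way as $e^{-n^2\E}$. We apply Proposition \ref{var} in the variable $\xi$ of Section \ref{one}, along the family that ends at $v=0$. The determinant for the potential $\xi^2/2$ is
\[
(2\pi)^{n/2}n^{-n^2/2}G(n+1)=(2\pi)^ne^{-3n^2/4}n^{-1/12}e^{\zeta'(-1)}\big(1+O(n^{-2})\big),
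\]
where $G$ is the Barnes function. This gives \eqref{D0}. The case $t<t_{cr}$, $\alpha=1$ uses Lemma \ref{onearc}, and $\alpha=0$ follows by conjugation. \qed

\subsection{Proof of Theorem \ref{T3}}

For a configuration with four vertices put
\[
\K=\Pi^{-1/2}\prod_e|Q'(e)|^{-1/48}\prod_{j<k}|e_j-e_k|^{-1/8},\qquad
\mathcal D_n=(2\pi)^n\sqrt2\,e^{2\zeta'(-1)}n^{-1/6}e^{-n^2\E}\K\,\Theta_n .
\]
For a tripod with the weights \eqref{cj}, $\Theta_n$ is \eqref{Th3} with $m_+=m_2$. For two arcs, $\Theta_n$ is \eqref{Th2} with $(c_1,c_2)$ in place of $(\alpha,1-\alpha)$ and $\im l_1$ in place of $\pi m$. For $V_t$ we have $\im l_1=\pi m$ and $\prod|Q'(e)|=|\disc P|/(2t)^8$. So $\mathcal D_n$ is the main term of \eqref{ell}.

\emph{Step 1: the form \eqref{form} equals $d\log\mathcal D_n$.} By symmetry, $\prod Q'(e)$, $\prod(e_j-e_k)^2$ and the square of the $A$-period are real. By \eqref{nu} and the formula for $\mathsf H_e$, it remains to show that
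\begin{equation}\label{need}
d\log\theta(0)-2\pi i\,\sbb\,d\sa+n\sum m_j\,d\log c_j=d\log\Theta_n .
\end{equation}
For two arcs take $\sa=-n/2$. By \eqref{char}, $\Theta_n$ is then a constant multiple of $(c_1c_2)^{n/2}\theta(0)$, as required.

For a tripod, $l_1=0$ and $l_2=\bar l_3=-2\pi i(1-m_+)$. Write $\alpha(1-\alpha)=e^{2\pi i\mathsf s}$ and $(1-\alpha)/\alpha=e^{2\pi i\mathsf d}$. By \eqref{char} we may take
\begin{equation}\label{ab}
\sa=\tfrac12+2nm_++\mathsf d,\qquad \sbb=\tfrac12\sa-\tfrac14-\tfrac12\mathsf s .
\end{equation}
With $\tau=-\frac12+i\sigma$, and after replacing $k$ by $-k$, we get
\[
\theta(0)=e^{\pi i(\sa^2-\sa)/2-\pi i\sa\mathsf s}\,\mathsf S,\qquad \mathsf S=\sum_k(-1)^{k(k-1)/2}e^{\pi ik\mathsf s-\pi\sigma(k-\sa)^2}.
\]
The left side of \eqref{need} is therefore $d\log\mathsf S-\pi i(\frac12+\mathsf d)\,d\mathsf s$. This equals $d\log\Theta_n$.

Consequently, along an admissible path $D_n/\mathcal D_n$ changes by a factor $1+O(1/n)$. We next show that $D_n/\mathcal D_n=1+O(1/n)$ for one configuration of each shape.

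\emph{Step 2: two arcs.} The potential $x^4/4-2x^2$ is two-cut regular on $\mathbb R$, with masses $1/2$. Apply \cite[(1.9)]{CGM}, which is also restated in \cite[Section 1.2]{CFWW}. After Jacobi's imaginary transformation and Thomae's formula, it says that the determinant of this potential is
\[
(2\pi)^n\sqrt2\,e^{2\zeta'(-1)}n^{-1/6}e^{-n^2\E}\K\sum_ke^{-\pi\sigma(k-n/2)^2}\;\big(1+O(1/n)\big).
\]
Rotate by $z=ix$ and orient both arcs away from the origin. The determinant acquires the factor $i^{n^2}$. We obtain a regular configuration with $(c_1,c_2)=(1,-1)$ and $\im l_1=-\pi$. For it, $\Theta_n=i^{n^2}\sum_ke^{-\pi\sigma(k-n/2)^2}$. So $D_n/\mathcal D_n=1+O(1/n)$.

\emph{Step 3: the tripod.} Take $V=\frac43z^3$ and $Q=4z(z^3-1)$. The legs join $0$ to the cube roots of unity. The image of $\mu$ under $x=z^3$ is $\frac2\pi\sqrt{(1-x)/x}\,dx$. Hence $\E=\frac12+\frac23\log2$ and $\sigma=\sqrt3/2$. We extend the tails to infinity.

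Let $\alpha=e^{i\pi/3}$ if $n=3p$ or $n=3p+1$, and let $\alpha=e^{-i\pi/3}$ if $n=3p-1$. The $k$th moment is $\Gamma(\frac{k+1}3)(4n/3)^{-(k+1)/3}$ if $k\equiv0\pmod3$ for the upper sign, or $k\equiv1$ for the lower sign. All other moments vanish. Sort rows and columns modulo 3, and write
\[
L_p(x)=\det\big(\Gamma(j+k+x)\big)_{j,k=0}^{p-1}=G(p+1)G(p+x)/G(x).
\]
In the three cases, $(-1)^p(4n/3)^{n^2/3}D_n$ equals respectively
\[
L_p(\tfrac13)L_p(\tfrac43)^2,\qquad L_{p+1}(\tfrac13)L_p(\tfrac43)^2,\qquad L_p(\tfrac23)^2L_{p-1}(\tfrac53).
\]
We use the asymptotics of $G$ and the identity $\log G(1+x)=x\log\Gamma(x)+\zeta'(-1)-\zeta'(-1,x)$. With $x=1/3$ for the upper sign and $x=2/3$ for the lower sign,
\[
D_n=(-1)^p(2\pi)^ne^{-n^2\E}(n/3)^{-1/6}e^{3\zeta'(-1)+3\zeta'(-1,x)}\big(1+O(1/n)\big).
\]
The multiplication and reflection formulas for the Hurwitz function give
\[
3\zeta'(-1,x)=-\zeta'(-1)-\tfrac1{24}\log3\pm\tfrac1{2\pi}\mathrm{Cl}_2(\pi/3),
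\]
where $\mathrm{Cl}_2$ is the Clausen function. Substituting $e^{i\vartheta}/(2\cos\vartheta)$ in the integral for $\mathcal L$, we find
\[
\log\mathcal L(e^{\pm i\pi/3})=\pm\frac1\pi\int_0^{\pi/3}\vartheta\tan\vartheta\,d\vartheta=\pm\frac1{2\pi}\mathrm{Cl}_2(\pi/3).
\]
Therefore
\begin{equation}\label{cubic}
D_n=(-1)^p(2\pi)^ne^{-n^2\E}n^{-1/6}e^{2\zeta'(-1)}3^{1/8}\mathcal L(\alpha)\big(1+O(1/n)\big).
\end{equation}

We compare this with $\mathcal D_n$. Let $\eta$ be Dedekind's function. The classical identity $\Pi\prod_{j<k}|e_j-e_k|^{1/6}=2^{2/3}|\eta(\tau)|^2$ gives $\K=2^{-1/2}3^{-1/8}/|\eta(\tau)|$. In all three cases,
\[
\frac{(-1)^p\,\Theta_n}{\mathcal L(\alpha)}=\sum_k(-1)^{k(k-1)/2}e^{-\pi\sigma(k-1/6)^2}=\Big|\eta\Big(\frac12+\frac i{2\sqrt3}\Big)\Big|=3^{1/4}|\eta(\tau)| .
\]
The second equality is Euler's pentagonal theorem, and the third is the modular transformation of $\eta$. So \eqref{cubic} says that $D_n/\mathcal D_n=1+O(1/n)$.

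\emph{Step 4: admissible paths.} Let $t$ range over a compact set in one of the two phases. For a tripod, move $t$ to $t_0$, and use Lemma \ref{connect} to reach the configuration of Step 3. For two arcs, move $t$ to a fixed value, and use Lemma \ref{connect} to reach that of Step 2. These families are compact and do not depend on $n$.

They are admissible for a fixed real $\alpha_0\neq1/2$ close to $1/2$. Indeed, for a tripod \eqref{ab} gives $\re(\sbb+\tau\sa)=-\frac14-\sigma\im\mathsf d$, while the forbidden points have real part in $\frac14+\frac12\mathbb Z$. For two arcs, $\im(\sbb+\tau\sa)=\im\mathsf d-\sigma n/2$, while the forbidden points have imaginary part in $\frac12\sigma\mathbb Z$. In both cases $\im\mathsf d$ is small and nonzero.

For a fixed configuration, $\sbb+\tau\sa$ is a nonconstant holomorphic function of the weights plus a constant depending on $n$. That constant lies in a compact torus. By compactness, any two values of the weights in a compact set, away from the zeros of $\Theta_n$, are joined by an admissible path of bounded length.

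We now move the weights from their values in Step 2 or Step 3 to those given by $\alpha_0$. Next we deform the configuration to that of $V_t$, and then we move $\alpha$. This proves \eqref{ell} as long as $\alpha$ stays away from the zeros of $\Theta_n$. Around any given $\alpha\ne0,1$ there is a small circle on which this is so, uniformly in $n$ and $t$, with a radius that may depend on $n$ and $t$. The error in \eqref{ell}, divided by $(\alpha(1-\alpha))^{nm_+}$, is holomorphic in $\alpha$. The maximum principle gives the estimate at the centre. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $\ep=n^{-2/5}$ and $x=K|t_{cr}|\ep^{-2}\log(t/t_{cr})$, so that $x=s+O(\ep^2s^2)$. Write $\varphi=\varphi_{cr}+\kappa\ep y$. Here $\varphi_{cr}>0$ corresponds to $q_{cr}$, and the constant $\kappa$ is chosen so that $q=q_{cr}+|t_{cr}|K^2\ep y+O(\ep^2y^2)$.

We have $\mathsf T'(q_{cr})=0$ and $\mathsf T''(q_{cr})t_{cr}^2K^5=12$. With primes now denoting $d/dx$, equation \eqref{ODE} and the definition of $q$ become
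\begin{equation}\label{sys}
y''=\ep^{-2}\mathcal W(\ep y,\ep^2x),\qquad(\log D_n)''=\ep^{-1}\mathcal G(\ep y,\ep^2x).
\end{equation}
The functions $\mathcal W$ and $\mathcal G$ are analytic and independent of $n$, and
\[
\mathcal W(u,\xi)=6u^2+\xi+O(|u|^3+|u\xi|+|\xi|^2),\qquad \mathcal G(u,\xi)=\mathcal G(0,0)-u+O(|u|^2+|\xi|).
\]
Fix a large $x_0>0$, so that $y_\alpha$ has no pole in $(-\infty,-x_0]$.

\emph{Step 1: initial data.} On $[-x_0-1,-x_0]$, formula \eqref{XDZ} gives $\Delta:=y-y_\alpha=O(n^{-1/5})$. We improve this with the expansion of $R$ in \cite[Sections 5.1 and 5.2]{XDZ}. There the term of order $n^{-1/5}$ in the $1/z$ coefficient of $R$ is a constant matrix times $\mathcal H_\alpha=\T_\alpha'/\T_\alpha$. The term of order $n^{-2/5}$ is a multiple of $M^{-1}\sigma_3M$, which has zero diagonal, and the remainder is $O(n^{-3/5})$. By \eqref{CI},
\[
h=A(t)+A_1\ep^3\mathcal H_\alpha(s)+O(\ep^4),
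\]
where $A$ is analytic at $t_{cr}$ and $A_1$ is a constant. Comparison with the integral of \eqref{XDZ} gives $\frac{dA}{dt}(t_{cr})=q_{cr}$ and $A_1=|t_{cr}|K$. Since $dh=q\,dt$, it follows that $\int\Delta\,dx=O(\ep)$ over every subinterval of $[-x_0-1,-x_0]$.

By \eqref{sys}, $\Delta''=6(y+y_\alpha)\Delta+O(\ep)$. For every $\lambda>0$ we have the interpolation inequality
\[
\|\Delta\|_\infty+\|\Delta'\|_\infty\le\lambda\|\Delta''\|_\infty+C_\lambda\sup\Big|\int\Delta\,dx\Big| .
\]
Taking $\lambda$ small, we obtain
\begin{equation}\label{init}
y-y_\alpha=O(\ep),\qquad y'-y_\alpha'=O(\ep)\qquad\text{at }x=-x_0 .
\end{equation}

\emph{Step 2: the overlap region.} Let $x_1=-\xi_1\ep^{-2}$ with $\xi_1>0$ small and fixed. Let $u_0(\xi)\sim\sqrt{-\xi/6}$ be the root of $\mathcal W$ that corresponds to $q_0$. It is analytic in $\sqrt{-\xi}$. With $\xi=\ep^2x$, put
\[
y^{(0)}=\frac{u_0}\ep,\qquad y^{(1)}=\frac{\ep^4\,\partial_\xi^2u_0}{\mathcal W_u(u_0,\xi)},\qquad
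\chi=y_\alpha-\sqrt{-x/6}+\frac1{48x^2},\qquad \hat y=y^{(0)}+y^{(1)}+\chi .
\]
On $[x_1,-x_0]$, the functions $y^{(0)}$ and $y^{(1)}$ equal $\sqrt{-x/6}$ and $-1/(48x^2)$, up to factors $1+O(\ep|x|^{1/2})$. By \eqref{yas}, $\chi=O(|x|^{-9/2})$. Taylor's formula gives
\[
\hat y''-\ep^{-2}\mathcal W(\ep\hat y,\xi)=(y^{(1)})''+\chi''-\ep^{-1}\mathcal W_u(u_0,\xi)\chi-\big(6+O(\ep|x|^{1/2})\big)(y^{(1)}+\chi)^2 .
\]
Each term on the right is $O(x^{-4})$. Each equals its value at $\ep=0$ up to a factor $1+O(\ep|x|^{1/2})$. At $\ep=0$ the sum vanishes, by the Painlev\'e I equation. So the residual is $O(\ep|x|^{-7/2})$.

Lemma \ref{apriori} gives $y-y^{(0)}=O(|x|^{-3/4})$. Hence, for large $x_0$ and small $\xi_1$, the difference $\hat\Delta=y-\hat y$ satisfies
\[
\hat\Delta''=\mathcal V\hat\Delta+O(\ep|x|^{-7/2}),\qquad\re\mathcal V\ge|x|^{1/2}.
\]
Wherever $\hat\Delta\neq0$ it follows that $|\hat\Delta|''\ge|x|^{1/2}|\hat\Delta|-O(\ep|x|^{-7/2})$. Also $\hat\Delta(-x_0)=O(\ep)$ by \eqref{init}, and $\hat\Delta(x_1)=O(1)$. By the maximum principle, $|\hat\Delta|$ is at most a constant times $\ep x^{-4}+e^{x_1-x}$. Thus, on $[x_1/2,-x_0]$,
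\begin{equation}\label{second}
(\log D_n)''=\ep^{-1}\mathcal G(u_0,\xi)+\mathcal G_u(u_0,\xi)\,y^{(1)}-\chi+O(\ep x^{-4}).
\end{equation}

\emph{Step 3: integration.} Define
\[
\mathcal R=\log\frac{D_n}{D_n^{(0)}}-\log\T_\alpha(x)-\tfrac{2\sqrt6}{45}(-x)^{5/2}-\tfrac1{48}\log(-x).
\]
By \eqref{second}, $\mathcal R''=\ep^{-1}f_0(\xi)+\ep^4f_1(\xi)+O(\ep x^{-4})$, where $f_0,f_1$ are analytic for $\xi<0$ and independent of $n$. On $[x_1/2,x_1/4]$, Theorem \ref{T1} and \eqref{tauas} give $\mathcal R=O(\ep^5)+O(1/n)=O(1/n)$. Taking second differences in $\xi$ there shows that $f_0=f_1=0$.

So $\mathcal R''=O(\ep x^{-4})$, and $\mathcal R'=O(\ep^2/n)$ on $[x_1/2,x_1/4]$. Integrating towards $-x_0$, we find
\begin{equation}\label{Rest}
\mathcal R=O(\ep x^{-2}+n^{-1}),\qquad\mathcal R'=O(\ep|x|^{-3}+\ep^2n^{-1}).
\end{equation}

Let $D_n^{cr}$ be the factor in front of the last bracket in \eqref{crit}. We expand \eqref{D0} at $t_{cr}$. For the prefactor we use $t-t_{cr}\sim\frac38v_c^2(2-v_c)(v_c-v)^2$. For $\E_0$ we use $f_0=0$, which says that $-n^2\E_0''=\ep^{-1}\mathcal G(u_0,\xi)$. Near $x=-x_0$ this gives
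\[
\log\frac{D_n^{(0)}}{D_n^{cr}}=-\tfrac{2\sqrt6}{45}(-x)^{5/2}-\tfrac1{48}\log(-x)+O(\ep),
\]
and the estimate may be differentiated. Hence $\mathcal F=\log\big(D_n/(D_n^{cr}\,\T_\alpha(x))\big)$ and $\mathcal F'$ are $O(\ep)$ at $-x_0$.

\emph{Step 4: complex $s$.} Follow any fixed complex path from $-x_0$ that avoids the poles of $y_\alpha$. On it, the first equation in \eqref{sys} is an $O(\ep)$ perturbation of Painlev\'e I. By \eqref{init} and Gronwall's inequality, $y$ continues along the path and $y=y_\alpha+O(\ep)$. The second equation gives $\mathcal F''=y_\alpha-y+O(\ep)=O(\ep)$. So $\mathcal F=O(\ep)$.

In particular, \eqref{crit} holds on every circle $|s|=\text{const}$ that contains no pole. The function $D_n/D_n^{cr}-\T_\alpha(s)$ is holomorphic inside the circle. The maximum principle proves \eqref{crit} there.

\emph{Step 5: optimality.} Let $\E_3$ be the coefficient of $(t-t_{cr})^3$ in the expansion of $\E_0$ in powers of $(t-t_{cr})^{1/2}$. By \eqref{Rest}, for fixed large negative $s$,
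\[
\mathcal F=\ep\big(\E_3K^{-3}s^3+O(|s|^{1/2})\big)+o(\ep).
\]
It remains to check that $\E_3\neq0$. From $\frac d{dt}\big(t\frac{d\E_0}{dt}\big)=-q_0$ and $t=\mathsf T(q_0)$ we obtain
\[
2\,\frac{d^2\E_{cr}}{dt^2}+6t_{cr}\E_3=\frac{\mathsf T'''(q_{cr})}{3\,\mathsf T''(q_{cr})^2}\approx19.3 .
\]
By \eqref{mom}, $d^2\E_{cr}/dt^2\approx-10.4$. Hence $\E_3\ne0$. \qed

\begin{thebibliography}{99}\small
\bibitem{BBDY1} A. Barhoumi, P. Bleher, A. Dea\~no and M. Yattselev, Investigation of the two-cut phase region in the complex cubic ensemble of random matrices, arXiv:2201.12871.
\bibitem{BBDY2} A. Barhoumi, P. Bleher, A. Dea\~no and M. Yattselev, On Airy solutions of P$_{\rm II}$ and the complex cubic ensemble of random matrices, II, arXiv:2403.03023.
\bibitem{BM} M. Bertola and M. Y. Mo, Commuting difference operators, spinor bundles and the asymptotics of orthogonal polynomials with respect to varying complex weights, Adv. Math. 220 (2009).
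\bibitem{BT} M. Bertola and A. Tovbis, Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behaviour and the first Painlev\'e equation, arXiv:1108.0321.
\bibitem{BD} P. Bleher and A. Dea\~no, Painlev\'e I double scaling limit in the cubic random matrix model, arXiv:1310.3768.
\bibitem{BDE} G. Bonnet, F. David and B. Eynard, Breakdown of universality in multi-cut matrix models, J. Phys. A 33 (2000).
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M. D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher--Hartwig singularities, arXiv:2111.08395.
\bibitem{CI} Y. Chen and A. Its, Painlev\'e III and a singular linear statistics in Hermitian random matrix ensembles I, J. Approx. Theory 162 (2010); arXiv:0808.3590.
\bibitem{CGM} T. Claeys, T. Grava and K. T.-R. McLaughlin, Asymptotics for the partition function in two-cut random matrix models, Comm. Math. Phys. 339 (2015).
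\bibitem{De} P. Deift, Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach, Courant Lecture Notes 3, 1999.
\bibitem{DK} M. Duits and A. B. J. Kuijlaars, Painlev\'e I asymptotics for orthogonal polynomials with respect to a varying quartic weight, Nonlinearity 19 (2006).
\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, Comm. Math. Phys. 147 (1992).
\bibitem{IM} K. Iwaki and M. Mari\~no, Resurgent structure of the topological string and the first Painlev\'e equation, arXiv:2307.02080.
\bibitem{Ka} A. A. Kapaev, Quasi-linear Stokes phenomenon for the Painlev\'e first equation, J. Phys. A 37 (2004).
\bibitem{KK} A. V. Kitaev and D. A. Korotkin, On solutions of the Schlesinger equations in terms of $\Theta$-functions, Int. Math. Res. Not. (1998), no. 17.
\bibitem{Ko} D. Korotkin, Solution of matrix Riemann--Hilbert problems with quasi-permutation monodromy matrices, Math. Ann. 329 (2004).
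\bibitem{LR} O. Lisovyy and J. Roussillon, On the connection problem for Painlev\'e I, arXiv:1612.08382.
\bibitem{MW} C. Min and X. Wu, Orthogonal polynomials for the singularly perturbed Laguerre weight, Hankel determinants and asymptotics, arXiv:2511.09362.
\bibitem{PP} H. Pan and A. Prokhorov, Asymptotic properties of special function solutions of Painlev\'e III equation for fixed parameters, arXiv:2407.04852.
\bibitem{St} K. Strebel, Quadratic Differentials, Springer, 1984.
\bibitem{TM} C. Texier and S. N. Majumdar, Wigner time-delay distribution in chaotic cavities and freezing transition, Phys. Rev. Lett. 110 (2013), 250602; erratum, 112 (2014), 139902.
\bibitem{XDZ15} S.-X. Xu, D. Dai and Y.-Q. Zhao, Painlev\'e III asymptotics of Hankel determinants for a singularly perturbed Laguerre weight, arXiv:1407.7334.
\bibitem{XDZ} S.-X. Xu, D. Dai and Y.-Q. Zhao, Hankel determinants for a singular complex weight and the first and third Painlev\'e transcendents, arXiv:1509.07015.
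\end{thebibliography}
\end{document}
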